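\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\free}{\mathbf{F}_{\mathsf{V}}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\prob}{\mathcal{C}}
\newcommand{\Cl}{\mathrm{Cl}}

\begin{document}
\title{Generalization of clauses under implication via universal algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to a question in inductive logic programming dating from the 1990s: does every finite set of clauses have a least generalization under implication? Our counterexample consists of two definite clauses in one binary predicate symbol and one unary function symbol, and it has no minimal generalization at all. We work modulo an arbitrary equational theory, and present a generalization problem as a product of expansions of free algebras, whose solutions are the finite free objects that map into it. We prove that, modulo a variety of finite type, least generalizations under implication always exist if and only if the variety is locally finite. In the absence of equations, we determine the signatures in which they always exist, and we show that the generalization type remains nullary when only Horn clauses are admitted as solutions. Finally, we prove that it is undecidable whether two given definite clauses have a least generalization under implication.
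\end{abstract}

\maketitle

\section{Introduction}
A clause $G$ is a \emph{generalization} of a clause $C$ \emph{under implication} if every model of $G$ is a model of $C$. Finding the weakest common generalization of some given clauses is a basic operation of inductive logic programming. Its study begins with Plotkin \cite{Plotkin}, who replaced implication with the stronger syntactic relation of \emph{subsumption}, and proved that in this order every finite set of clauses has a least generalization. The two orders differ on recursive clauses. For instance, $P(f(x))\leftarrow P(x)$ implies $P(f(f(x)))\leftarrow P(x)$ without subsuming it. One is thus led to ask whether every finite set of clauses has a \emph{least generalization under implication}, or \emph{LGI}.

Several partial answers are known. Muggleton and De Raedt \cite{MDR} observed that a least generalization may fail to exist if only Horn clauses are admitted as generalizations; their example, however, has an LGI among all clauses. Idestam-Almquist \cite{IA} obtained least generalizations for a decidable approximation of implication, called T-implication. Nienhuys-Cheng and de Wolf \cite{NW96} studied the existence of least generalizations and greatest specializations under subsumption, implication and relative implication, both for Horn clauses and for arbitrary clauses. The existence of LGIs for arbitrary clauses is the case that they left open (see also \cite{NW97}). They proved that an LGI exists whenever the given set contains a non-tautologous clause with no function symbols of positive arity. To our knowledge this is the best result on the question so far. A recent account of clausal generalization can be found in the survey \cite{CK}.

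The present article settles the question in the negative. We show that the two clauses
\begin{align*}
E(f(x),f(x))&\leftarrow E(x,x),\\
E(f(a),f(b))&\leftarrow E(c,c),\ E(c,a),\ E(a,f(a)),\ E(a,b),
\end{align*}
where $x,a,b,c$ are variables, have no LGI. Indeed, each of their common generalizations can be strictly weakened to another one (Theorem \ref{thm:main}).

Our approach comes from the work of Flaminio and Ugolini \cite{FU} on the generalization of terms modulo an equational theory, which in turn builds on Ghilardi's algebraic treatment of unification \cite{Ghilardi}. They represent a problem by means of a direct product of exact algebras, i.e., of finitely generated subalgebras of free algebras, and a solution by a finitely generated projective algebra that maps into this product. A best solution then exists whenever the product is itself finitely generated and projective. We carry this idea over to clauses under implication. The new feature is that a clause contributes one factor for each way of completing its negation to a structure, so that the product is in general infinite. We compare it with its finite parts. Products are also well known to describe generalization under subsumption and the fitting of conjunctive queries (see \cite{CDFL}), where finitely many finite factors suffice.

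The algebraic presentation (Theorem \ref{thm:translation}) works modulo any variety, and it leads to several classifications. Modulo a variety of finite type, LGIs always exist exactly when the variety is locally finite (Corollary \ref{cor:varieties}). Without equations, they always exist exactly in the signatures that are function-free or monadic, apart from the propositional ones (Theorem \ref{thm:signatures}). The above pair has no minimal complete set of Horn generalizations either (Theorem \ref{thm:horn}). Lastly, the existence of an LGI is undecidable (Theorem \ref{thm:undecidable}). The only substantial result that we import is the undecidability of Horn clause implication \cite{MP}, which is needed for this last theorem alone.

Section \ref{sec:prelim} fixes the terminology, and Section \ref{sec:algebraic} develops the algebraic presentation together with a criterion for the failure of LGIs. Section \ref{sec:varieties} classifies varieties. Section \ref{sec:ilp} turns to the classical setting without equations, and can be read directly after Section \ref{sec:algebraic}, except for one case of Theorem \ref{thm:signatures}.

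\section{Preliminaries}\label{sec:prelim}
\subsection{Universal algebraic preliminaries: free algebras and structures}
Background on universal algebra can be found in \cite{BS}. We fix a signature consisting of function symbols and predicate symbols. Constants are function symbols of arity $0$, and equality is not among the predicate symbols. We also fix a variety $\V$ of algebras in the given function symbols. By the \emph{syntactic case} we mean the case in which $\V$ is the class of all such algebras; this is the setting of \cite{Plotkin,IA,NW96}.

We write $\free(X)$ for the free algebra of $\V$ over $X$. Free algebras are \emph{projective}: given a surjective homomorphism $j\colon\alg A\to\alg B$ in $\V$, every homomorphism $\free(X)\to\alg B$ factors through $j$. The variety $\V$ is \emph{locally finite} if $\free(X)$ is finite whenever $X$ is, and it has \emph{finite type} if there are finitely many function symbols.

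A \emph{fact} over an algebra $\alg A$ is an expression $P(a_1,\dots,a_k)$, where $P$ is a $k$-ary predicate symbol and $a_1,\dots,a_k\in A$. Homomorphisms of algebras act on facts argumentwise. A \emph{structure} is a nonempty algebra in $\V$ together with a set of facts over it, called \emph{true}; the remaining facts are \emph{false}. In the direct product $\alg M\times\alg N$ of two structures, a fact is true when both of its coordinates are true.

We call $\alg S$ a \emph{weak substructure} of $\alg M$ if its algebra is a subalgebra of that of $\alg M$, and every fact true in $\alg S$ is true in $\alg M$. It is a \emph{substructure} if, moreover, every fact over $\alg S$ that is true in $\alg M$ is true in $\alg S$.

\subsection{Generalization problems under implication}
Let $X$ be a finite nonempty set of variables. An \emph{atom} over $X$ is a fact over $\free(X)$. A \emph{clause} over $X$ is a pair $H\leftarrow B$ of finite sets of atoms, called its \emph{head} and its \emph{body}. It is \emph{Horn} if $|H|\leq1$, and \emph{definite} if $|H|=1$.

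An \emph{assignment} in a structure $\alg M$ is a homomorphism from $\free(X)$ to the algebra of $\alg M$. It \emph{refutes} $H\leftarrow B$ if it makes all atoms in $B$ true and all atoms in $H$ false. The structure is a \emph{model} of the clause if no assignment refutes it. If $H\cap B\neq\emptyset$ the clause is a \emph{tautology}, and every structure is a model of it. Otherwise it is refuted in the structure on $\free(X)$ whose set of true facts is $B$.

We write $G\models C$ if every model of $G$ is a model of $C$. We say that $G$ \emph{subsumes} $C$ if a single substitution sends the head of $G$ into the head of $C$ and the body of $G$ into the body of $C$. In this case $G\models C$.

\begin{definition}
A \emph{generalization problem} is a finite nonempty set $\prob$ of non-tautologous clauses. A \emph{solution} of $\prob$ is a clause $G$ such that $G\models C$ for all $C\in\prob$. A solution $L$ is \emph{less general} than a solution $G$, in symbols $L\preceq G$, if $G\models L$. We write $\mathscr S(\prob)$ for the poset of solutions up to logical equivalence. An \emph{LGI} of $\prob$ is a least element of $\mathscr S(\prob)$.
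\end{definition}

Excluding tautologies loses nothing. They impose no condition on solutions, and a set made only of tautologies has any of its members as an LGI.

A \emph{minimal complete set} in a poset is an antichain such that every element lies above one of its members. Its members are necessarily minimal elements. The \emph{type} of $\prob$ is \emph{unitary}, \emph{finitary} or \emph{infinitary} if $\mathscr S(\prob)$ has a minimal complete set that is, respectively, a singleton, finite with more than one element, or infinite. It is \emph{nullary} if there is no such set. The \emph{Horn type} is defined in the same way from the poset of Horn solutions.

For arbitrary clauses only two of the four types occur. The reason is the construction of greatest specializations given in \cite{NW96}.

\begin{proposition}\label{prop:directed}
Any two solutions of a problem $\prob$ have a common lower bound in $\mathscr S(\prob)$. Hence either $\prob$ has an LGI, or it has no minimal solution and is nullary.
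\end{proposition}
\begin{proof}
Write the two solutions $G,G'$ in disjoint variables, and form a new clause by taking the union of their heads and the union of their bodies. A structure refutes this clause if and only if it refutes both $G$ and $G'$. So its models are the models of $G$ together with those of $G'$, and it is a solution below both. It follows that a minimal solution is the least one.
\end{proof}

\section{An algebraic presentation of generalization under implication}\label{sec:algebraic}
The negation of a clause prescribes the truth values of finitely many facts over a free algebra and leaves all the others open. We begin by making such partial descriptions into objects that admit homomorphisms and products.

\begin{definition}
A \emph{diagram} is a nonempty algebra in $\V$ with two disjoint sets of facts, called \emph{positive} and \emph{negative}. A \emph{homomorphism} of diagrams is a homomorphism of algebras that preserves both sets. The \emph{product} of a nonempty family of diagrams is the product of their algebras, where a fact is positive (negative) if all of its coordinates are positive (negative). A \emph{completion} of a diagram is a structure on the same algebra in which the positive facts are true and the negative facts are false.
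\end{definition}

We regard a structure as the diagram whose positive facts are the true ones and whose negative facts are the false ones. For a non-tautologous clause $C=(H\leftarrow B)$ over $X$, let $\Diag(C)$ be the diagram on $\free(X)$ with positive facts $B$ and negative facts $H$. The assignments refuting $C$ in $\alg M$ are then exactly the homomorphisms $v\colon\Diag(C)\to\alg M$.

Given such a $v$, declare an atom true when its image under $v$ is true. This defines a completion $v^{-1}(\alg M)$ of $\Diag(C)$, and $v$ is a homomorphism from $v^{-1}(\alg M)$ to $\alg M$. We obtain the following form of Herbrand's theorem.

\begin{lemma}\label{lem:completions}
Let $C$ be a non-tautologous clause. Then $G\models C$ if and only if $G$ is non-tautologous and $\Diag(G)$ has a homomorphism to every completion of $\Diag(C)$.
\end{lemma}
\begin{proof}
Every completion of $\Diag(C)$ refutes $C$. If $G\models C$, it therefore refutes $G$. Conversely, assume the condition, and let $v$ refute $C$ in $\alg M$. Composing a homomorphism $\Diag(G)\to v^{-1}(\alg M)$ with $v$, we refute $G$ in $\alg M$.
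\end{proof}

Two extreme completions give a lemma that is due to Gottlob \cite{Gottlob} in the syntactic case.

\begin{corollary}\label{cor:gottlob}
If $G\models C$ and $C$ is non-tautologous, then some substitution sends the body of $G$ into the body of $C$, and some substitution sends the head of $G$ into the head of $C$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:completions} to the completion whose true facts are just the body of $C$, and to the completion whose false facts are just the head of $C$.
\end{proof}

Thus a solution contains only predicate symbols that occur in the problem, and in the syntactic case the same holds for function symbols. Symbols of these kinds that occur in neither of two clauses do not affect the implication between them. We may therefore drop them from the signature without changing the poset of solutions.

We can now collect a whole problem in a single object.

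\begin{definition}
Given a problem $\prob$, let $\alg\Pi(\prob)$ be the product of all completions of all the diagrams $\Diag(C)$ with $C\in\prob$.
\end{definition}

\begin{theorem}\label{thm:translation}
The solutions of $\prob$ are exactly the non-tautologous clauses $G$ for which there is a homomorphism $\Diag(G)\to\alg\Pi(\prob)$. For solutions $L$ and $G$, we have $L\preceq G$ if and only if $\Diag(G)$ has a homomorphism to every completion of $\Diag(L)$.
\end{theorem}
\begin{proof}
A homomorphism into a product of diagrams is the same as a family of homomorphisms into its factors. Both claims now follow from Lemma \ref{lem:completions}.
\end{proof}

\begin{remark}
This is the counterpart for clauses of the presentation in \cite{FU}. Our factors are built on whole free algebras rather than on the $1$-generated subalgebras used there, since the substitutions witnessing a solution may take arbitrary terms as values. No theorem of \cite{FU} is used in our proofs.
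\end{remark}

A solution sees only a finite part of the product. Hence there can be no LGI if every finite part is contained in a model of some solution. Two factors are enough to exploit this, and the next theorem is the criterion that we shall apply throughout.

\begin{theorem}\label{thm:criterion}
Let $\prob=\{C,D\}$ be a problem, and let $(G_n)$ be a sequence of solutions. Let $\alg Z$ be a structure in which some assignment makes the body of $C$ true, and let $\alg N$ be a structure that refutes $D$. Assume the following:
\begin{itemize}
\item[$(*)$] any finitely many elements and true facts of $\alg Z\times\alg N$ belong to a weak substructure that is a model of $G_n$ for all sufficiently large $n$.
\end{itemize}
Then for every solution $L$ we have $G_n\not\models L$ for all sufficiently large $n$. In particular, $\prob$ has no LGI and is nullary.
\end{theorem}
\begin{proof}
Let $v_1$ make the body of $C$ true in $\alg Z$, and let $v_2$ refute $D$ in $\alg N$. Let $p_1$ be the projection of $\alg\Pi(\prob)$ to the completion of $\Diag(C)$ whose true facts are just the body of $C$. Let $p_2$ be its projection to $v_2^{-1}(\alg N)$. Consider
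\[
h=(v_1\circ p_1,\ v_2\circ p_2)\colon\alg\Pi(\prob)\longrightarrow\alg Z\times\alg N.
\]
This map sends positive facts to facts that are true in both coordinates, and negative facts to facts that are false in the second coordinate. So it is a homomorphism of diagrams.

Now let $L$ be a solution. By Theorem \ref{thm:translation} there is a homomorphism $g\colon\Diag(L)\to\alg\Pi(\prob)$, and $h\circ g$ refutes $L$ in $\alg Z\times\alg N$. Apply $(*)$ to the images of the variables and of the body of $L$, obtaining a weak substructure $\alg S$. The images of the head atoms are false in $\alg Z\times\alg N$, and hence in $\alg S$. Thus $\alg S$ refutes $L$, while it is a model of $G_n$ for all large $n$. The last claim follows from Proposition \ref{prop:directed}.
\end{proof}

\section{The generalization type via local finiteness}\label{sec:varieties}
In this section we determine the varieties of finite type modulo which every problem has an LGI.

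\subsection{Locally finite varieties}
When the product is finite, a free cover of it is the best solution. This parallels the sufficient condition for unitary type in \cite{FU}. For signatures whose function symbols are constants, the conclusion is contained in \cite{NW96}.

\begin{theorem}\label{thm:lf}
If $\V$ is locally finite, then every problem has an LGI.
\end{theorem}
\begin{proof}
Fix a problem $\prob$. We may assume that there are finitely many predicate symbols. Each $\Diag(C)$ then has finitely many facts, and so finitely many completions. Therefore $\alg\Pi(\prob)$ is finite.

Choose a surjective homomorphism $j$ from a finitely generated free algebra $\free(Y)$ to the algebra of $\alg\Pi(\prob)$. Let the body of $L$ consist of the atoms over $Y$ that $j$ sends to positive facts, and let its head consist of those that $j$ sends to negative facts. These sets are disjoint, and they are finite because $\free(Y)$ is finite. By Theorem \ref{thm:translation}, $L$ is a solution.

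Let $G$ be any solution, with a homomorphism $g\colon\Diag(G)\to\alg\Pi(\prob)$. By projectivity there is a substitution $\sigma$ with $j\circ\sigma=g$. By the definition of $L$, it sends the body of $G$ into the body of $L$ and the head of $G$ into the head of $L$. Hence $G\models L$.
\end{proof}

\subsection{Varieties with an infinite finitely generated algebra}
For the converse we use a rule with two uses. It first derives the operation table of an algebra, and then it fires again after finding a large portion of that table among the derived facts. The first argument of $R$ below, which we call the \emph{tag}, keeps the two uses apart. Making one rule do the work of several by means of extra arguments is a familiar device from single-rule Datalog \cite{GP}.

\begin{theorem}\label{thm:nonlf}
Let $\V$ have finite type and not be locally finite. Then, for a suitable choice of two predicate symbols, there is a nullary problem consisting of two definite clauses.
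\end{theorem}
\begin{proof}
Let $f_1,\dots,f_q$ be the function symbols. Adding dummy arguments, we treat all of them as $p$-ary for some $p\geq1$, and we write $\bar f(\bar x)$ for $(f_1(\bar x),\dots,f_q(\bar x))$. Choose $r\geq1$ such that $\free(a_1,\dots,a_r)$ is infinite, and set
\[
F_0=\{a_1,\dots,a_r\},\qquad F_{n+1}=F_n\cup\{f_j(\bar u):\bar u\in F_n^p,\ j\leq q\}.
\]
These finite sets increase and exhaust the free algebra, so $|F_n|$ tends to infinity. Since $\V$ is nontrivial, distinct variables are distinct elements of its free algebras.

Take predicate symbols $J$ of arity $r+2$ and $R$ of arity $1+p+q$, and define
\begin{align*}
C:\quad& R(t,\bar x,\bar f(\bar x))\leftarrow J(s,t,z,\dots,z),\ R(s,z,\dots,z),\\
D:\quad& R(e,\bar x,\bar f(\bar x))\leftarrow J(s,t,z,\dots,z),\ R(s,z,\dots,z),\ J(t,e,a_1,\dots,a_r).
\end{align*}
Comparing tags shows that neither is a tautology. Next, take a variable $w_u$ for each $u\in F_{n+1}$. Let $G_n$ be the clause with head $R(y',\bar x,\bar f(\bar x))$ whose body consists of $J(y,y',w_{a_1},\dots,w_{a_r})$ and the atoms
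\begin{equation}\label{eq:table}
R(y,w_{u_1},\dots,w_{u_p},w_{f_1(\bar u)},\dots,w_{f_q(\bar u)})\qquad(\bar u\in F_n^p).
\end{equation}

We first check that $G_n$ is a solution of $\{C,D\}$. It subsumes $C$ via $y\mapsto s$, $y'\mapsto t$, $w_u\mapsto z$. Suppose that $v$ makes the body of $D$ true in a model of $G_n$. By $C$, the fact $R(v(t),\bar m,\bar f(\bar m))$ is true for every tuple $\bar m$. Hence the body of $G_n$ is true under $y\mapsto v(t)$, $y'\mapsto v(e)$, $w_u\mapsto v(u)$. It follows that $v$ makes the head of $D$ true.

We now apply Theorem \ref{thm:criterion}. Let $\alg N$ be the structure on the free algebra over the variables of $D$ whose true facts are the body of $D$ and all the facts $R(t,\bar u,\bar f(\bar u))$. No true $R$-fact has tag $e$, so $\alg N$ refutes $D$. To define $\alg Z$, take any algebra in $\V$ with two distinct elements, which we name $0$ and $1$. Let every $R$-fact be true, and let $J(0,1,0,\dots,0)$ be the only true $J$-fact. The body of $C$ is true in $\alg Z$ under $t\mapsto1$ and $s,z\mapsto0$.

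Let $\Phi$ be a finite set of true facts of $\alg Z\times\alg N$. Define a weak substructure $\alg S$ on the whole product algebra by keeping the following true facts: those in $\Phi$, all $J$-facts, and all $R$-facts whose tag has first coordinate $1$. We claim that $\alg S$ is a model of $G_n$ whenever $|F_n|>|\Phi|$.

Consider an assignment making the body of $G_n$ true in $\alg S$. By the $J$-atom, the values of $y$ and $y'$ have first coordinates $0$ and $1$. The second coordinate of the $J$-atom is one of the two $J$-atoms of $D$. If it is $J(s,t,z,\dots,z)$, then $y'$ has the value $(1,t)$, and the head of $G_n$ is true in $\alg S$.

Suppose instead that it is $J(t,e,a_1,\dots,a_r)$. Then $y$ has the value $(0,t)$, so all the atoms \eqref{eq:table} are sent into $\Phi$. Their second coordinates have tag $t$, and are therefore of the form $R(t,\bar u,\bar f(\bar u))$. The value of $w_{a_i}$ has second coordinate $a_i$. By induction on $k\leq n+1$, the value of $w_u$ has second coordinate $u$ for every $u\in F_k$. So the atoms \eqref{eq:table} are sent to $|F_n|^p>|\Phi|$ distinct facts, a contradiction. This proves the claim, and with it condition $(*)$.
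\end{proof}

Combining the two theorems gives the announced classification.

\begin{corollary}\label{cor:varieties}
For a variety $\V$ of finite type, the following are equivalent:
\begin{enumerate}
\item $\V$ is locally finite;
\item for any choice of predicate symbols, every problem has an LGI;
\item for any choice of predicate symbols, every problem consisting of two definite clauses has an LGI.
\end{enumerate}
\end{corollary}

\begin{example}
LGIs always exist modulo semilattices, distributive lattices, Boolean algebras and G\"odel algebras. Nullary problems occur modulo semigroups, commutative monoids, abelian groups, lattices, Heyting algebras and MV-algebras. Abelian groups and lattices have unitary type for the generalization of terms \cite{FU}, so good behaviour at the level of terms does not carry over to clauses.
\end{example}

\section{Applications to inductive logic programming}\label{sec:ilp}
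From now on we work in the syntactic case. Theorem \ref{thm:nonlf} already yields a problem without an LGI as soon as there is a function symbol of positive arity and suitable predicate symbols are available. We now give a smaller example, which will let us locate the boundary exactly.

\subsection{Clausal logic}\label{sec:clausal}
Let $E$ be a binary predicate symbol and $f$ a unary function symbol. We read $E$ as the edge relation of a directed graph, and call $(fp,fq)$ the \emph{shift} of the pair $(p,q)$. Consider the clauses
\begin{align*}
C:\quad& E(fx,fx)\leftarrow E(x,x),\\
D:\quad& E(fa,fb)\leftarrow E(c,c),\ E(c,a),\ E(a,fa),\ E(a,b),
\end{align*}
and, for $n\geq2$,
\[
G_n:\quad E(fx,fy)\leftarrow E(x,y),\ E(w_0,y),\ E(w_0,w_1),\ \dots,\ E(w_{n-1},w_n).
\]
In words, $G_n$ says that the shift of an edge $(p,q)$ is an edge, provided that $q$ has an in-neighbour from which a walk of length $n$ starts. We abbreviate $f^i(a),f^i(b),f^i(c)$ by $a_i,b_i,c_i$.

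\begin{lemma}\label{lem:solutions}
Each $G_n$ is a solution of $\{C,D\}$.
\end{lemma}
\begin{proof}
Sending all variables to $x$ shows that $G_n$ subsumes $C$. Now let $a,b,c$ be elements of a model of $G_n$ that make the body of $D$ true. A vertex with a loop starts walks of every length, so every edge that ends at one of its out-neighbours can be shifted. By induction, $(c_i,c_i)$ and $(c_i,a_i)$ are edges for all $i$. Since $a_{i+1}$ is an out-neighbour of $c_{i+1}$, a second induction shows that $(a_i,a_{i+1})$ is an edge for all $i$. Thus $a$ starts a walk of length $n$. As $a$ is an in-neighbour of $b$, the shift of $(a,b)$ is an edge.
\end{proof}

To apply the criterion we need two structures. Let $\alg Z$ consist of the natural numbers, with $f$ the successor function and $E$ the identity relation. The body of $C$ is true in $\alg Z$ under any assignment. Let $\alg N$ be the structure on the term algebra over $a,b,c$ whose set of edges is $U\cup\{(a_0,b_0)\}$, where
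\[
U=\{(c_i,c_i),\ (c_i,a_i),\ (a_i,a_{i+1}):i\geq0\}.
\]
It is shown below, with $f$ moving each vertex one step to the right.
\[
\xymatrix@R=1.4pc{
c_0 \ar@(ul,ur)[] \ar[d] & c_1 \ar@(ul,ur)[] \ar[d] & c_2 \ar@(ul,ur)[] \ar[d] & \cdots\\
a_0 \ar[r] \ar[d] & a_1 \ar[r] & a_2 \ar[r] & \cdots\\
b_0 & b_1 & b_2 & \cdots
}
\]
The set $U$ is closed under shifts. The pair $(a_1,b_1)$ is not an edge, so $\alg N$ refutes $D$.

\begin{lemma}\label{lem:band}
Every finitely generated substructure $\alg S$ of $\alg Z\times\alg N$ is a model of $G_n$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Call $m-i$ the \emph{offset} of each of the elements $(m,a_i)$, $(m,b_i)$ and $(m,c_i)$. Since $f$ preserves offsets, there is $K\geq1$ such that all offsets in $\alg S$ lie between $-K$ and $K$. Let $n>2K$, and consider an assignment making the body of $G_n$ true in $\alg S$.

The edges of $\alg Z$ are loops, so the values of all the variables have the same first coordinate $m$. In particular the head is true in the first coordinate. Let $p$ and $q$ be the second coordinates of the values of $x$ and $y$. If $(p,q)\in U$, then the head is true in the second coordinate too, and we are done.

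Otherwise $(p,q)=(a_0,b_0)$. The only in-neighbour of $b_0$ is $a_0$, so $w_0$ has the value $(m,a_0)$. Since $b_0$ has no out-neighbour and $n\geq2$, the only walk of length $n$ from $a_0$ is $a_0,a_1,\dots,a_n$. Hence $w_n$ has the value $(m,a_n)$. The offsets of these two elements differ by $n>2K$, which is impossible.
\end{proof}

We have reached the answer to the original question.

\begin{theorem}\label{thm:main}
For every solution $L$ of $\{C,D\}$ we have $G_n\not\models L$ for all sufficiently large $n$. Hence the definite clauses $C$ and $D$ have no least generalization under implication, and no minimal one. The same is true of the ground clauses obtained by replacing $x$ with $c$ and reading $a,b,c$ as constants.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:solutions} and \ref{lem:band} verify the hypotheses of Theorem \ref{thm:criterion}. The absence of minimal solutions follows from Proposition \ref{prop:directed}.

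For the ground version, each $G_n$ is still a solution. Interpret the three constants as $0$ in $\alg Z$, and as $a_0,b_0,c_0$ in $\alg N$. Then the body of the first clause is true in $\alg Z$, and $\alg N$ refutes the second. The constants add just three generators to a substructure, so the proof of Lemma \ref{lem:band} still applies.
\end{proof}

\subsection{Horn logic}
Proposition \ref{prop:directed} fails for Horn solutions, because the clause built in its proof may have two atoms in its head. The failure of least Horn generalizations found in \cite{MDR} thus leaves open whether every Horn solution lies above a minimal one. We show that this fails for the same pair $\{C,D\}$. We first describe its Horn solutions below $G_2$.

\begin{lemma}\label{lem:shape}
Let $L$ be a Horn solution of $\{C,D\}$ with $G_2\models L$. Then, up to renaming, $L$ has the form $E(fx,fy)\leftarrow\Gamma$, where all arguments of the atoms in $\Gamma$ are variables. Moreover, $\Gamma$ contains
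\[
E(x,y),\quad E(w_0,y),\quad E(w_0,w_1),\quad E(w_1,w_2)
\]
for some variables $w_0,w_1,w_2$, which need not be distinct from each other or from $x,y$.
\end{lemma}
\begin{proof}
We apply Corollary \ref{cor:gottlob} three times. Since $G_2\models L$, the head of $L$ is a single atom $E(fs,ft)$. Since $L\models D$, this atom has $E(fa,fb)$ as an instance, so $s$ and $t$ are distinct variables, say $x$ and $y$. Since $L\models C$, every atom of the body $\Gamma$ has $E(x,x)$ as an instance, so its arguments are variables.

Consider the completion of $\Diag(L)$ whose true facts are those in $\Gamma$ and all atoms of the form $E(fs,ft)$ other than $E(fx,fy)$. It refutes $L$, and hence $G_2$. An assignment refuting $G_2$ there must fix $x$ and $y$. A true fact with a variable among its arguments belongs to $\Gamma$, and then both of its arguments are variables. Applying this to the four body atoms of $G_2$ in order gives the claim.
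\end{proof}

\begin{theorem}\label{thm:horn}
The Horn type of $\{C,D\}$ is nullary.
\end{theorem}
\begin{proof}
A minimal complete set of Horn solutions would contain a minimal Horn solution below $G_2$. So let $L=(E(fx,fy)\leftarrow\Gamma)$ be as in Lemma \ref{lem:shape}; we find a Horn solution strictly below it.

By Theorem \ref{thm:main} there is $n\geq2$ with $G_n\not\models L$. Take new variables $z_0,\dots,z_n$, and let $L'$ be obtained from $L$ by adding to the body the atoms
\[
E(z_0,y),\ E(z_0,z_1),\ \dots,\ E(z_{n-1},z_n).
\]
Both $L$ and $G_n$ subsume $L'$. Hence $L\models L'$ and $L'\not\models L$. Sending all variables to $x$ shows that $L'$ subsumes $C$. It remains to prove that $L'\models D$.

Put $U_0=\{(c_0,c_0),(c_0,a_0),(a_0,a_1)\}$. Since $L'$ is definite, there is a least set of edges $\Delta\supseteq U_0$ that makes the term algebra over $a,b,c$ a model of $L'$. We have $\Delta\subseteq U$, because $U$ is closed under shifts and $E(x,y)\in\Gamma$. Also, $(c_i,c_i)\in\Delta$ for all $i$, because $L'\models C$.

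We claim that $\Delta$ is a model of $L$. Let an assignment make $\Gamma$ true in $\Delta$, with $x\mapsto p$ and $y\mapsto q$. If some $c_i$ is an in-neighbour of $q$ in $\Delta$, we can send every $z_j$ to $c_i$, and $L'$ gives $(fp,fq)\in\Delta$. Otherwise $(p,q)=(a_i,a_{i+1})$ for some $i$, and $a_i$ is the only in-neighbour of $q$. Then $w_0,w_1,w_2$ take the values $a_i,a_{i+1},a_{i+2}$. So $(fp,fq)=(a_{i+1},a_{i+2})$ is already in $\Delta$, and the claim holds.

It follows that $\Delta$ is a model of $D$. Taking $a_1$ as the value of $b$, we get $(a_1,a_2)\in\Delta$. We also have $(c_1,a_1)\in\Delta$. Indeed, by the minimality of $\Delta$, some assignment refutes $L'$ in $\Delta\setminus\{(a_1,a_2)\}$, and it must send $(x,y)$ to $(a_0,a_1)$. The value of $w_0$ cannot be $a_0$, since the walk $w_0,w_1,w_2$ would then use the deleted edge. So it is $c_1$, and $(c_1,a_1)\in\Delta$. We conclude that $\Delta$ contains the shifts of all three pairs in $U_0$.

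Now let $v$ be an assignment that makes the body of $D$ true in a model $\alg M$ of $L'$. The pairs of terms that $v$ sends to edges form a model of $L'$ and include $U_0$. Hence they include $\Delta$, and in particular the shifts of $U_0$. We can repeat this argument with the assignment $a\mapsto f(v(a))$, $c\mapsto f(v(c))$, and so on. Therefore $v$ sends all pairs in $U$ to edges, and thus it preserves all the edges of $\alg N$.

Finally, $\alg N$ refutes $D$, so some assignment $r$ refutes $L$ in $\alg N$. The pair $(r(x),r(y))$ is an edge whose shift is not an edge, so it equals $(a_0,b_0)$. Extend $r$ by $r(z_i)=a_i$. Then $v\circ r$ makes the body of $L'$ true in $\alg M$. Its head $E(f(v(a)),f(v(b)))$ is therefore true, as required.
\end{proof}

\subsection{Arbitrary signatures}
We next show that the example of Section \ref{sec:clausal} accounts for every signature in which LGIs can fail. If all predicate symbols have arity $0$, then terms play no role, and Theorem \ref{thm:lf} applies after dropping the function symbols. So we leave this case aside.

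\begin{theorem}\label{thm:signatures}
Suppose that the signature has a predicate symbol of positive arity. Every problem has an LGI if and only if one of the following holds:
\begin{enumerate}
\item all function symbols are constants;
\item all function and predicate symbols have arity at most $1$.
\end{enumerate}
In every other signature there is a nullary problem consisting of two definite clauses.
\end{theorem}
\begin{proof}
Case (1) is due to Nienhuys-Cheng and de Wolf \cite{NW96}. It also follows from Theorem \ref{thm:lf}, after dropping the constants that do not occur in the problem.

Assume (2), and fix a problem. By Corollary \ref{cor:gottlob}, every atom of a solution has an instance occurring in the problem, so there are finitely many such atoms up to renaming. Each of them contains at most one variable. Grouping atoms by their variable, we split a solution into variable-disjoint subclauses with at most one variable each. There are finitely many possible subclauses up to renaming. Deleting a subclause that is a renaming of another one gives an equivalent clause. Hence the poset of solutions is finite. It is nonempty, as it contains the empty clause, and so it has a least element by Proposition \ref{prop:directed}.

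If neither (1) nor (2) holds, then there are a predicate symbol $P$ and a function symbol $g$ such that either
\begin{itemize}
\item[(a)] $P$ has arity at least $2$ and $g$ has arity at least $1$, or
\item[(b)] $P$ has arity $1$ and $g$ has arity at least $2$.
\end{itemize}
We may drop all other symbols. Translate $\{E,f\}$-clauses $K$ to $\{P,g\}$-clauses $K^\sharp$ by reading $f(t)$ as $g(t,\dots,t)$, and $E(s,t)$ as $P(s,t,\dots,t)$ in case (a) and as $P(g(s,t,\dots,t))$ in case (b). The same formulas interpret an $\{E,f\}$-structure in every $\{P,g\}$-structure, so this translation preserves implication.

We also define a translation $K\mapsto K^\flat$ in the opposite direction. On terms, it fixes variables and sends $g(t_1,\dots)$ to $f(t_1^\flat)$. In case (a) it sends the atom $P(t_1,t_2,\dots)$ to $E(t_1^\flat,t_2^\flat)$. In case (b) it sends $P(g(t_1,t_2,\dots))$ to $E(t_1^\flat,t_2^\flat)$, and it deletes the atoms $P(z)$ in which $z$ is a variable. The composite of $\sharp$ and $\flat$ is the identity on atoms. Hence $(K^\sharp)^\flat=K$, and $K^\sharp$ is non-tautologous whenever $K$ is.

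Given an $\{E,f\}$-structure $\alg M$, define a $\{P,g\}$-structure $\widehat{\alg M}$ as follows. In case (a), keep the universe, put $g(m_1,\dots)=f(m_1)$, and let $P(m_1,m_2,\dots)$ be true exactly when $E(m_1,m_2)$ is. In case (b), take the universe $M\times\{0,1\}$, let $P((m,i))$ be true exactly when $i=1$, and put
\[
g((m_1,i_1),(m_2,i_2),\dots)=(f(m_1),j),\quad\text{where $j=1$ if and only if $E(m_1,m_2)$ is true.}
\]
For every non-tautologous $K$, the structure $\widehat{\alg M}$ refutes $K$ if and only if $\alg M$ refutes $K^\flat$. This is immediate in case (a). In case (b), the truth value of a deleted atom depends only on the second coordinate of its variable, and that of any other atom depends only on first coordinates. Since $K$ is not a tautology, the second coordinates can always be chosen to make the deleted body atoms true and the deleted head atoms false. It follows that $\flat$ preserves implication between non-tautologous clauses.

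Suppose that $L$ is an LGI of $\{C^\sharp,D^\sharp\}$. Each $G_n^\sharp$ is a solution, so $G_n^\sharp\models L$. Applying $\flat$, we find that $L^\flat$ is a solution of $\{C,D\}$ with $G_n\models L^\flat$ for all $n$. This contradicts Theorem \ref{thm:main}.
\end{proof}

\subsection{Deciding whether a least generalization exists}
Implication between clauses is undecidable \cite{SS}. We use the stronger theorem of Marcinkowski and Pacholski \cite{MP}: there is no algorithm that decides, given definite clauses $C_0$ and $D_0$, whether $C_0\models D_0$. The construction below adds to the rule of Theorem \ref{thm:nonlf} a third use, in which it simulates $C_0$.

\begin{theorem}\label{thm:undecidable}
It is undecidable whether two given definite clauses have a least generalization under implication. The same holds if only Horn clauses are admitted as solutions.
\end{theorem}
\begin{proof}
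Let $C_0=(h\leftarrow b_1,\dots,b_k)$ and $D_0=(g\leftarrow d_1,\dots,d_m)$. If $g$ is one of the $d_i$, then $C_0\models D_0$. If it is not, and $g$ is not an instance of $h$, then $C_0\not\models D_0$ by Corollary \ref{cor:gottlob}. So the implication remains undecidable when $g$ is none of the $d_i$ and $g=\theta(h)$ for a substitution $\theta$, as we now assume.

Regard the predicate symbols of $C_0$ and $D_0$ as function symbols, so that their atoms become terms. Add a new unary function symbol $f$ and two $4$-ary predicate symbols $J$ and $R$. All further variables below are new and distinct. Let $\Gamma$ consist of $J(s,t,t',w_0)$ and the atoms $R(t,b_j,x_j,y_j)$ for $j\leq k$, and define
\begin{align*}
C':\quad& R(t',h,x,fx)\leftarrow\Gamma,\ R(s,u,w_0,w_0),\\
G'_n:\quad& R(t',h,x,fx)\leftarrow\Gamma,\ R(s,u,w_0,w_1),\ \dots,\ R(s,u,w_{n-1},w_n).
\end{align*}
Let $D'$ be the clause with head $R(e,g,x,fx)$ and body
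\begin{gather*}
J(l,e,e,z),\quad J(l,p,c,z),\quad J(c,p,e,z),\\
R(l,z,z,z),\quad R(e,d_i,z,z)\ \ (i\leq m),\quad R(p,\theta(b_j),z,z)\ \ (j\leq k).
\end{gather*}
Neither $C'$ nor $D'$ is a tautology. We show that $\{C',D'\}$ has an LGI if and only if $C_0\models D_0$.

Let $\alg T$ be the term algebra over the variables of $D'$. Let $\Cl$ be the least subset of $T$ that contains the $d_i$, and contains $\sigma(h)$ whenever it contains all the $\sigma(b_j)$. Read as a set of atoms, $\Cl$ is the least Herbrand model of $C_0$ containing the body of $D_0$, in an enlarged signature. Hence $C_0\models D_0$ if and only if $g\in\Cl$.

Suppose first that $g\in\Cl$. Fix a model of $C'$ and an assignment making the body of $D'$ true, and identify terms with their values. We apply $C'$ repeatedly, using $J(l,e,e,z)$ and $R(l,z,z,z)$. By induction on the generation of $\Cl$, every $r\in\Cl$ is either one of the $d_i$, or makes $R(e,r,q,fq)$ true for all elements $q$. Taking $r=g$ gives the head of $D'$. Thus $C'\models D'$, and the definite clause $C'$ is an LGI.

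Suppose now that $g\notin\Cl$. We verify the hypotheses of Theorem \ref{thm:criterion}. Each $G'_n$ subsumes $C'$. To see that $G'_n\models D'$, fix a model of $G'_n$ and an assignment making the body of $D'$ true. Applying $C'$ with $J(l,p,c,z)$ gives $R(c,g,q,fq)$ for all elements $q$. Applying $G'_n$ with $J(c,p,e,z)$, $u\mapsto g$ and $w_i\mapsto f^i(z)$ then gives $R(e,g,x,fx)$.

Let $\alg N$ be the structure on $\alg T$ whose true facts are the body of $D'$ and
\[
R(c,r,q,fq)\quad(r,q\in T),\qquad\qquad R(e,r,q,fq)\quad(r\in\Cl,\ q\in T).
\]
It refutes $D'$, since $g\notin\Cl$. Let $\alg Z$ have universe $\{0,1\}$ and arbitrary operations. Let all of its $R$-facts be true, and let $J(0,0,1,0)$ be its only true $J$-fact. The body of $C'$ is true in $\alg Z$ when $t'$ is sent to $1$ and all other variables to $0$.

Given a finite set $\Phi$ of true facts of $\alg Z\times\alg N$, define a weak substructure $\alg S$ on the whole product algebra. As in Theorem \ref{thm:nonlf}, we keep the true facts in $\Phi$, all true $J$-facts, and the true $R$-facts whose tag has first coordinate $1$. Let $n>|\Phi|$, and consider an assignment making the body of $G'_n$ true in $\alg S$. The values of $s$ and $t'$ have first coordinates $0$ and $1$. So the head is true in $\alg S$ as soon as its second coordinate is true in $\alg N$. Write $\sigma$ for the second coordinate of the assignment. There are three cases for the image of the $J$-atom under $\sigma$.
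\begin{itemize}
\item If it is $J(l,e,e,z)$, then each $\sigma(b_j)$ is the second argument of a true fact with tag $e$, and so lies in $\Cl$. Hence $\sigma(h)\in\Cl$, and the head is true.
\item If it is $J(l,p,c,z)$, then the head has tag $c$ in $\alg N$, and it is true.
\item If it is $J(c,p,e,z)$, then $\sigma(w_i)=f^i(z)$ for all $i\leq n$. The $n$ atoms $R(s,u,w_{i-1},w_i)$ are then sent to distinct facts. These all lie in $\Phi$, because their tag has first coordinate $0$. This is impossible.
\end{itemize}
Thus $(*)$ holds, and no solution is implied by all the $G'_n$. Since these clauses are definite, there is neither an LGI nor a least Horn solution.
\end{proof}

\section{Conclusions}
Presenting a generalization problem as a product turns the existence of a least generalization under implication into a comparison between that product and its finite parts. When free algebras are finite, a single clause covers the whole product. When they are not, recursion lets a solution demand larger and larger finite configurations, and no single solution need be weaker than all of these. This explains why the function-free hypothesis in \cite{NW96} cannot be dropped, and it identifies local finiteness as the dividing line among varieties of finite type.

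Two questions remain open. In the syntactic case, the existence of an LGI is a $\Sigma^0_3$ property by its definition. We have proved that it is undecidable, but we have not determined its exact place in the arithmetical hierarchy. Secondly, the predicate symbols in Theorem \ref{thm:nonlf} have arities that depend on the variety. It would be interesting to know which varieties always admit LGIs when all predicate symb. are unary; Theorem \ref{thm:signatures} shows that some varieties that are not locally finite do.

\end{document}
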